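\documentclass[a4paper]{article}
\title{Symplectic Fock wheelgebras via Hamiltonian derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem,booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\wC}{\mathscr{C}}
\newcommand{\wE}{\mathscr{E}}
\newcommand{\wM}{\mathscr{M}}
\newcommand{\wN}{\mathscr{N}}
\newcommand{\IDer}{\mathcal{D}er}
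\newcommand{\IHom}{\mathcal{H}om}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bij}{Bij}

\begin{document}

\maketitle

\begin{abstract}
D. Fern\'andez and E. Herscovich proved that the Fock wheelgebra of a smooth bisymplectic algebra $B$ is a symplectic wheelgebra.
We give a short proof of this theorem, starting from the definitions.
It rests on the observation that a wheeled $2$-form is nondegenerate as soon as every element of $B$ has a Hamiltonian wheelderivation.
We need neither the structure theorem for wheelderivations, nor double or wheeled Poisson brackets, nor the smoothness of $B$.
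The same method gives a converse, and shows that every wheelsymplectic form on a Fock wheelgebra induces symplectic forms on the representation schemes.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent\textbf{Bisymplectic algebras and Fock wheelgebras.}
There are two ways of doing symplectic geometry on an associative algebra $B$.
The first, due to W. Crawley-Boevey, P. Etingof and V. Ginzburg \cite{CBEG}, takes double derivations $B\to B\otimes B$ as vector fields, and leads to bisymplectic forms.
The second replaces $B$ by the Fock wheelgebra $\Fock(B)$ of Ginzburg and T. Schedler \cite{GS}.
This is a commutative object, so the classical definitions can be imitated on it.
D. Fern\'andez and E. Herscovich did so in \cite{FH}, where they defined symplectic wheelgebras.
Their main result, Thm.~6.17, links the two theories: \emph{the Fock wheelgebra of a smooth bisymplectic algebra is a symplectic wheelgebra}.
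The purpose of this article is to give a simpler proof of it.
\medskip

\noindent\textbf{The original proof.}
The argument in \cite{FH} has two parts.
The first constructs differential forms and interior products on $\Fock(B)$ through a series of adjunctions.
The second proves nondegeneracy by computing the source of the map from wheelderivations to $1$-forms, and then the map itself.
The source is obtained from the structure theorem for wheeled differential operators on a smooth algebra, \cite{GS}, Thm.~3.6.7 (see \cite{FH}, Lemma~6.15).
The map is identified with a wheeled big bracket (\cite{FH}, Fact~6.16), whose construction requires passing from double Poisson algebras to Poisson wheelgebras (\cite{FH}, Prop.~6.8).
We know of no other proof in the literature.
\medskip

\noindent\textbf{Hamiltonian wheelderivations.}
Our main point is that the wheelderivations need not be computed.
Let $\varpi$ be a wheeled $2$-form, and suppose that for each $b\in B$ there is a wheelderivation $H_b$ with $\ii_{H_b}\varpi=\du b$.
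The map $X\mapsto \ii_X\varpi$ is then surjective, because the elements $\du b$ generate the wheelmodule of $1$-forms.
It is also injective, because interior products anticommute, so that
\[
X(b)=\ii_X\ii_{H_b}\varpi=-\ii_{H_b}\ii_X\varpi .
\]
For a bisymplectic form, the Hamiltonian double derivations provide the $H_b$, by a two-line calculation.
These two steps, Proposition~\ref{prop:criterion} and Lemma~\ref{lemma:double}, replace the whole second part of the original proof.

We also prove the first part in full (Proposition~\ref{prop:calculus}).
It becomes short once inputs and outputs are labelled by finite sets instead of being numbered, since no permutations have to be followed.
Thus we take only definitions from \cite{FH} and \cite{GS}.
One convention on the unit of $B$, which is used tacitly in \cite{FH} and without which the theorem would fail for $B=\kk$, is made explicit in \S\ref{subsec:unit}.

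The outcome is Theorem~\ref{theorem:main}: for any unitary algebra $B$, a noncommutative $2$-form $\omega$ is bisymplectic if and only if $\tr\omega$ is a wheelsymplectic form on $\Fock(B)$.
Smoothness is not used, and in fact it follows from either condition (Remark~\ref{remark:smooth}).
\medskip

\noindent\textbf{The Kontsevich--Rosenberg principle.}
In accordance with the principle of \cite{KR}, it is shown in \cite{FH}, Thm.~7.10, that for smooth $B$ any wheelsymplectic form on $\Fock(B)$ makes the representation schemes of $B$ symplectic.
This extends \cite{CBEG}, Thm.~6.4.3.
We recover it in Theorem~\ref{theorem:KR}, with no smoothness assumption, by giving numerical values to the labels.
\medskip

\noindent\textbf{Relation to earlier work.}
The universal property of $\Fock$ was indicated in \cite{GS} and proved in \cite{FH}, Thm.~5.8.
The description of wheeled forms as $\Fock(\Omega^\bullet_\nc B)$, the use of square-zero extensions in this setting, and the choice of the form $\tr\omega$ are all taken from \cite{FH}.
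The calculation in Lemma~\ref{lemma:double} corresponds to the big bracket calculation that ends their proof.
Labelling by finite sets is the standard device of A. Joyal \cite{Jo}, and our notation is the abstract index notation of R. Penrose \cite{Pe} (see also \cite{Ki}).
Formula \eqref{eq:XTheta} is the usual one for the vector fields that a double derivation induces on a representation scheme \cite{CBEG,VdB}.
Anticommutation of interior products appears in \cite{VdB}, (A.5), for double derivations, and in \cite{FH}, \S4.7, for derivations without labels.
On the Poisson side, N. Safonkin \cite{Sa} has described wheeled brackets by their restrictions to $B$, using the splitting of $\Fock(B)(2)$ that also enters our proof of the converse.
\medskip

\noindent\textbf{Layout of the article.}
Section~\ref{section:prelim} states the definitions in labelled form.
Section~\ref{section:fock} recalls the Fock wheelgebra and extends morphisms and derivations to it.
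Section~\ref{section:main} contains the proof of the main theorem, and Section~\ref{section:rep} treats representation schemes.
The appendix lists the recurring symbols.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{section:prelim}

\subsection{Notation and conventions}

We work over a field $\kk$ of characteristic zero and write $[n]=\{1,\dots,n\}$.
Algebras are associative.
They need not have a unit, with the exception of the algebra $B$, which always has one, denoted by $1_B$.
Gradings are by $\mathbb{Z}$, the degree of $x$ is $|x|$, and commutativity is understood with the Koszul sign rule.
Ungraded objects are placed in degree zero, and morphisms preserve degrees.
For a graded algebra $A$ we put $A_\cyc=A/[A,A]$, where $[A,A]$ is spanned by the graded commutators.

\subsection{Wheelspaces and wheelgebras}
\label{subsec:wheel}

\begin{definition}
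\label{def:wheel}
A \textbf{wheelspace} $S$ assigns a vector space $S(I,J)$ to each pair of finite sets of equal cardinality, functorially in pairs of bijections, which we call \textbf{relabellings}.
The elements of $I$ and $J$ are the upper and lower \textbf{labels}.
For all $i\in I$ and $j\in J$ there is moreover a linear \textbf{contraction} $S(I,J)\to S(I\setminus\{i\},J\setminus\{j\})$.
Contractions are compatible with relabellings, and contractions of disjoint pairs of labels commute.
We write $S(n)=S([n],[n])$.

A \textbf{commutative wheelgebra} is a wheelspace $\wC$ with products
\[
\wC(I,J)\otimes\wC(I',J')\longrightarrow\wC(I\sqcup I',J\sqcup J')
\]
that are associative and commutative, have a unit $1\in\wC(0)$, and commute with relabellings and with the contraction of two labels belonging to the same factor.
A \textbf{$\wC$-wheelmodule} is a wheelspace with an associative and unital action of $\wC$ subject to the same compatibilities; we write the action on either side.
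Morphisms preserve all the operations.
In the graded versions, all the operations have degree zero.
\end{definition}

\begin{remark}
These are the notions of \cite{FH}, \S\S4.1 and 4.6.
There a wheelspace is a sequence of $\SG_n$-bimodules $S(n)$ with contractions of numbered inputs and outputs, and one passes to labels by setting
\[
S(I,J)=\kk\Bij([n],I)\otimes_{\kk\SG_n}S(n)\otimes_{\kk\SG_n}\kk\Bij(J,[n]).
\]
Their axiom (W.1) says that a contraction does not depend on the numbering of the labels, and (W.2) says that contractions commute.
Their block permutations record the identification $I\sqcup I'=I'\sqcup I$.
Finally, they define a product as a morphism out of a tensor product of generalized wheelspaces.
The only contractions on that tensor product are those internal to one factor, so this is the condition in Definition~\ref{def:wheel}.
\end{remark}

For $x\in S(1)$, let $x^i_j\in S(\{i\},\{j\})$ be its relabelling.
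A label occurring once above and once below in an expression is contracted; by the axioms, the order of the contractions is irrelevant.
If $\wC$ is a graded commutative wheelgebra and $x,y\in\wC(1)$, we set
\begin{equation}
\label{eq:star}
(x*y)^i_j=x^i_k\,y^k_j,\qquad \tr x=x^k_k .
\end{equation}
The product $*$ is associative, since both bracketings of $x*y*z$ give $x^i_k\,y^k_l\,z^l_j$.
Furthermore,
\begin{equation}
\label{eq:cyclic}
\tr(x*y)=x^k_l\,y^l_k=(-1)^{|x||y|}\tr(y*x).
\end{equation}
In the same way, $*$ makes $\wN(1)$ a bimodule over $\wC(1)$, for every wheelmodule $\wN$.

\subsection{Wheelderivations}
\label{subsec:der}

Let $\wN$ be a graded $\wC$-wheelmodule and let $P,Q$ be finite sets of equal cardinality.
The \textbf{shifted} wheelmodule is $\wN[P,Q](I,J)=\wN(P\sqcup I,Q\sqcup J)$, where only the labels in $I$ and $J$ may be changed or contracted.
A \textbf{wheelderivation} of degree $r$ with labels $(P,Q)$ is a family of linear maps $X\colon\wC(I,J)\to\wN[P,Q](I,J)$ of degree $r$ that commutes with relabellings and contractions and satisfies
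\[
X(xy)=X(x)\,y+(-1)^{r|x|}x\,X(y).
\]
If $P=Q=\emptyset$ we speak of a \textbf{derivation}.
As usual, $X$ is a wheelderivation precisely when
\begin{equation}
\label{eq:sqz}
\id+\varepsilon X\colon\wC\longrightarrow\wC\oplus\varepsilon\wN[P,Q]
\end{equation}
is a morphism of wheelgebras, where the target is the square-zero extension and $\varepsilon$ is a graded central symbol of degree $-r$.
Two wheelderivations of $\wC$ into itself with disjoint labels can be composed: the one applied last treats the labels of the other as ordinary labels.

Suppose that $\wC$ and $\wN$ are ungraded.
As $(P,Q)$ varies, the wheelderivations form a $\wC$-wheelmodule $\IDer(\wC,\wN)$.
Its operations are performed on values: one relabels or contracts the labels $P,Q$ in $X(x)$, and $(cX)(x)=c\,X(x)$.
The wheelmodule morphisms $\wM\to\wN[P,Q]$ form in the same way a wheelmodule $\IHom_\wC(\wM,\wN)$.
We abbreviate $\IDer(\wC,\wC)$ to $\IDer(\wC)$.

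\subsection{Symplectic wheelgebras}

\begin{definition}[\cite{FH}, \S4.7]
\label{def:symplectic}
Let $\wC$ be an ungraded commutative wheelgebra.
Suppose we are given a nonnegatively graded commutative wheelgebra $\Omega$ with $\Omega^0=\wC$ and a derivation $D\colon\Omega\to\Omega$ of degree $1$ with the following properties.
\begin{enumerate}[label=(S.\arabic*)]
\item\label{S1} For every $\wC$-wheelmodule $\wN$, the map $f\mapsto fD|_\wC$ is an isomorphism from $\IHom_\wC(\Omega^1,\wN)$ to $\IDer(\wC,\wN)$.
\item\label{S2} For every nonnegatively graded commutative wheelgebra $\wE$ with $\wE^0=\wC$, each wheelmodule morphism $\Omega^1\to\wE^1$ extends uniquely to a wheelgebra morphism $\Omega\to\wE$ that is the identity on $\wC$.
\item\label{S3} $D^2=0$.
\item\label{S4} For each $X\in\IDer(\wC)(P,Q)$ there is a unique wheelderivation $\ii_X$ of $\Omega$, of degree $-1$ and with labels $(P,Q)$, such that $\ii_XD|_\wC=X$.
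\end{enumerate}
An element $\varpi\in\Omega^2(0)$ is \textbf{nondegenerate} if
\[
\can_\varpi\colon\IDer(\wC)\longrightarrow\Omega^1,\qquad X\longmapsto\ii_X\varpi,
\]
is an isomorphism.
If also $D\varpi=0$, then $\varpi$ is \textbf{wheelsymplectic} and $(\wC,\varpi)$ is a \textbf{symplectic wheelgebra}.
\end{definition}

In the terminology of \cite{FH}, conditions \ref{S1}--\ref{S3} say that $(\Omega,D)$ is the dg wheelgebra of K\"ahler wheeldifferential forms of $\wC$.
Given these, \ref{S4} says that $\wC$ has wheelcontractions.
We call $\ii_X$ the \textbf{interior product} with $X$, and reserve the word contraction for labels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Fock wheelgebra}
\label{section:fock}

\subsection{Definition and universal property}
\label{subsec:fock}

Let $A$ be a graded algebra.
In labelled form, its \textbf{Fock wheelgebra} (\cite{GS}; \cite{FH}, \S5.2) is as follows.
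The space $\Fock(A)(I,J)$ is spanned by the monomials
\[
(a_1)^{i_1}_{j_1}\cdots(a_n)^{i_n}_{j_n}\,\tr(c_1)\cdots\tr(c_m),\qquad a_1,\dots,a_n,c_1,\dots,c_m\in A,
\]
where $i_1,\dots,i_n$ enumerate $I$ and $j_1,\dots,j_n$ enumerate $J$.
The only relations are that the factors commute in the graded sense, that $a^i_j$ is linear in $a$, and that $\tr(c)$ is a linear function of the class of $c$ in $A_\cyc$.
Thus $\Fock(A)(n)$ is a sum of $n!$ copies of $A^{\otimes n}\otimes\Sym(A_\cyc)$, and we regard $A$ as a subspace of $\Fock(A)(1)$.
The product is juxtaposition.
A contraction affects only the factors carrying the two labels, according to the rules
\begin{equation}
\label{eq:rules}
a^i_k\,b^k_j=(ab)^i_j,\qquad a^k_k=\tr(a).
\end{equation}
Two contractions affecting disjoint sets of factors clearly commute.
Otherwise they join three factors into a chain or two factors into a cycle, and they commute because $(ab)c=a(bc)$ and $\tr(ab)=(-1)^{|a||b|}\tr(ba)$.
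Hence $\Fock(A)$ is a graded commutative wheelgebra.

If a subset $G$ generates the algebra $A$, then \eqref{eq:rules} shows that all of $\Fock(A)$ is obtained from $1$ and $G$ by linear combinations, relabellings, products and contractions.
This gives the following uniqueness statement.

\begin{fact}
\label{fact:unique}
Two wheelgebra morphisms from $\Fock(A)$ to the same target are equal if they agree on a generating set of $A$.
The same holds for two wheelderivations with the same degree, labels and target.
\end{fact}

\begin{lemma}
\label{lemma:extend}
Let $\wE$ be a graded commutative wheelgebra and $\wN$ a graded $\Fock(A)$-wheelmodule.
\begin{enumerate}[label=(\roman*)]
\item\label{ext1} Every linear map $\varphi\colon A\to\wE(1)$ of degree $0$ with $\varphi(ab)=\varphi(a)*\varphi(b)$ extends to a wheelgebra morphism $\Fock(A)\to\wE$.
\item\label{ext2} Every linear map $\delta\colon A\to\wN[P,Q](1)$ of degree $r$ with $\delta(ab)=\delta(a)*b+(-1)^{r|a|}a*\delta(b)$ extends to a wheelderivation with labels $(P,Q)$.
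\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{ext1}, substitute $\varphi(a)^i_j$ for $a^i_j$ and $\tr\varphi(c)$ for $\tr(c)$ in each monomial.
This is well defined by the commutativity of $\wE$ and \eqref{eq:cyclic}.
It respects products and relabellings by construction, and it respects the rules \eqref{eq:rules} by \eqref{eq:star}.

For \ref{ext2}, apply \ref{ext1} to $\wE=\Fock(A)\oplus\varepsilon\wN[P,Q]$ with $|\varepsilon|=-r$ and $\varphi(a)=a+\varepsilon\delta(a)$.
The first component of the resulting morphism is the identity by Fact~\ref{fact:unique}, so the morphism has the form \eqref{eq:sqz}.
\end{proof}

\subsection{A convention on units}
\label{subsec:unit}

The element $1_B\in\Fock(B)(1)$ is not the unit $1\in\Fock(B)(0)$, and the axioms of a wheelmodule do not force it to act as the identity for $*$.

\begin{convention}
\label{conv:unit}
For $\wC=\Fock(B)$, the wheelderivations in \ref{S1} are required to vanish on $1_B$.
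\end{convention}

If $1_B$ acts as the identity on both sides of every $\wN[P,Q](1)$, the requirement is empty, since $X(1_B)=X(1_B*1_B)=2X(1_B)$.
This is the case for $\Fock(B)$ and for the wheelgebra of forms constructed below, so the convention affects neither $\IDer(\Fock(B))$ nor \ref{S4}.
It is also the case tacitly considered in the proof of \cite{FH}, Prop.~6.11, where the universal property of $\Omega^1_\nc B$ is applied to the bimodule $\wN(1)$.
Our version of \ref{S1} therefore contains theirs.

\begin{remark}
Some such convention is necessary.
The algebra $B=\kk$ is smooth and bisymplectic, with $\omega=0$, and $\IDer(\Fock(\kk))=0$.
Let $A$ be the algebra spanned by the matrix units $E_{11}$ and $E_{12}$, and make $\Fock(A)$ an $\Fock(\kk)$-wheelmodule through $1_B\mapsto E_{11}$.
By Lemma~\ref{lemma:extend}\ref{ext2}, the assignment $1_B\mapsto E_{12}$ extends to a nonzero derivation.
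If it were allowed in \ref{S1}, it would force $\Omega^1\neq0$, and no form could be nondegenerate.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fock wheelgebras and bisymplectic forms}
\label{section:main}

\subsection{Basics on bisymplectic algebras}
\label{subsec:basics}

Let $B$ be an ungraded unitary algebra.
We denote by $\du\colon B\to\Omega^1_\nc B$ the universal derivation into a unitary $B$-bimodule, and by $(\Omega^\bullet_\nc B,\du)$ the dg algebra $T_B(\Omega^1_\nc B)$ of noncommutative forms \cite{CQ}.
It is generated by the elements $b$ and $\du b$ for $b\in B$, and $\Omega^2_\nc B$ is spanned by the forms $a\,\du b\,\du c$.
The differential descends to $\DR^\bullet B=(\Omega^\bullet_\nc B)_\cyc$.

A \textbf{double derivation} is a linear map $\Theta\colon B\to B\otimes B$, written $\Theta(b)=\Theta'(b)\otimes\Theta''(b)$ with the sum omitted, such that
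\[
\Theta(ab)=\Theta'(a)\otimes\Theta''(a)b+a\Theta'(b)\otimes\Theta''(b).
\]
These maps form a $B$-bimodule $\DDer B$ through the inner structure $a\cdot(u\otimes v)\cdot b=ub\otimes av$.
The reduced contraction of \cite{CBEG} is, on $2$-forms, the linear map $\iota_\Theta\colon\DR^2B\to\Omega^1_\nc B$ given by
\begin{equation}
\label{eq:reduced}
\iota_\Theta(a\,\du b\,\du c)=\Theta''(b)\,(\du c)\,a\,\Theta'(b)-\Theta''(c)\,a\,(\du b)\,\Theta'(c).
\end{equation}

\begin{definition}[\cite{CBEG}, Def.~4.2.5]
A form $\omega\in\DR^2B$ is \textbf{bisymplectic} if $\du\omega=0$ in $\DR^3B$ and the map $\DDer B\to\Omega^1_\nc B$, $\Theta\mapsto\iota_\Theta\omega$, is bijective.
\end{definition}

\subsection{Differential forms on Fock wheelgebras}
\label{subsec:forms}

For the rest of the article we put
\[
\wC=\Fock(B),\qquad\Omega=\Fock(\Omega^\bullet_\nc B).
\]
Then $\Omega$ is nonnegatively graded, $\Omega^0=\wC$ and $\Omega(0)=\Sym(\DR^\bullet B)$.
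Let $D$ be the derivation of $\Omega$ that extends $\du$, as given by Lemma~\ref{lemma:extend}\ref{ext2}.

\begin{lemma}
\label{lemma:forms}
Let $\wE$ be a graded commutative wheelgebra, and let $\varphi\colon B\to\wE^0(1)$ and $\delta\colon B\to\wE^1(1)$ be linear maps with
\[
\varphi(ab)=\varphi(a)*\varphi(b),\qquad\delta(ab)=\delta(a)*\varphi(b)+\varphi(a)*\delta(b),\qquad\delta(1_B)=0 .
\]
Then there is a unique wheelgebra morphism $\Omega\to\wE$ with $b\mapsto\varphi(b)$ and $\du b\mapsto\delta(b)$.
\end{lemma}

\begin{proof}
Put $e=\varphi(1_B)$.
Taking $a$ or $b$ equal to $1_B$ shows that $\varphi$ and $\delta$ have values in the algebra $e*\wE(1)*e$, whose unit is $e$.
The universal properties of $\Omega^1_\nc B$ and of the tensor algebra give a morphism from $\Omega^\bullet_\nc B$ to this algebra with the prescribed values.
Now apply Lemma~\ref{lemma:extend}\ref{ext1} and Fact~\ref{fact:unique}.
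\end{proof}

The next result corresponds to \cite{FH}, Prop.~6.11 and Lemmas~6.12 and 6.14.

\begin{proposition}
\label{prop:calculus}
The pair $(\Omega,D)$ satisfies \ref{S1}--\ref{S4}.
\end{proposition}

\begin{proof}
Let $\wE$ be as in \ref{S2}, and let $X\colon\wC\to\wE^1$ be a derivation with $X(1_B)=0$.
By Lemma~\ref{lemma:forms} there is a unique morphism $f\colon\Omega\to\wE$ with $f(b)=b$ and $f(\du b)=X(b)$ for all $b\in B$.
By Fact~\ref{fact:unique}, these conditions are equivalent to
\begin{equation}
\label{eq:universal}
f|_\wC=\id,\qquad fD|_\wC=X .
\end{equation}

To prove \ref{S1}, take for $\wE$ the square-zero extension of $\wC$ by $\wN[P,Q]$ placed in degree $1$.
Morphisms $\Omega\to\wE$ that are the identity on $\wC$ are then the same as wheelmodule morphisms $\Omega^1\to\wN[P,Q]$.
Hence $f\mapsto fD|_\wC$ is bijective for each $(P,Q)$.
Being a precomposition, it is natural in $\wN$ and commutes with the operations on values.

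To prove \ref{S2} for $g\colon\Omega^1\to\wE^1$, take $X=gD|_\wC$.
By \ref{S1}, the conditions \eqref{eq:universal} say exactly that $f$ is the identity on $\wC$ and extends $g$.

Condition \ref{S3} holds because $D^2$ is a derivation that vanishes on $\Omega^\bullet_\nc B$.

Finally, let $X\in\IDer(\wC)(P,Q)$.
Apply Lemma~\ref{lemma:forms} to $\wE=\Omega\oplus\varepsilon\Omega[P,Q]$ with $|\varepsilon|=1$, $\varphi(b)=b$ and $\delta(b)=\du b+\varepsilon X(b)$.
By Fact~\ref{fact:unique} the resulting morphism has the form $\id+\varepsilon\ii_X$, so $\ii_X$ is a wheelderivation of degree $-1$ with $\ii_X(\du b)=X(b)$.
It vanishes on $\wC$ for degree reasons.
Therefore $\ii_XD|_\wC$ is a wheelderivation, and it equals $X$ because the two agree on $B$.
Uniqueness holds because the conditions in \ref{S4} prescribe the values of $\ii_X$ on all $b$ and $\du b$.
\end{proof}

\subsection{A criterion for nondegeneracy}

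Given $\varpi\in\Omega^2(0)$ and $b\in B$, a \textbf{Hamiltonian wheelderivation} for $b$ is an element $H\in\IDer(\wC)(1)$ with $\ii_H\varpi=\du b$.

\begin{proposition}
\label{prop:criterion}
A form $\varpi\in\Omega^2(0)$ is nondegenerate if and only if every $b\in B$ has a Hamiltonian wheelderivation.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Assume that it holds.

We first show that $\can_\varpi$ is surjective.
By the uniqueness in \ref{S4}, the map $X\mapsto\ii_X$ commutes with relabellings, contractions and multiplication by elements of $\wC$.
Hence $\can_\varpi$ is a morphism of wheelmodules.
Its image contains every $\du b$.
It therefore contains $(a\,(\du b)\,c)^i_j=a^i_k(\du b)^k_l\,c^l_j$, the trace of this element, and the products of both with elements of $\wC$.
These span $\Omega^1$.

Next, let $X$ and $H$ be wheelderivations of $\wC$ with disjoint labels.
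For $x,y$ in $\Omega$ we have
\[
\ii_X\ii_H(xy)=(\ii_X\ii_Hx)\,y+x\,(\ii_X\ii_Hy)+(-1)^{|x|}\big((\ii_Xx)(\ii_Hy)-(\ii_Hx)(\ii_Xy)\big).
\]
The last term changes sign when $X$ and $H$ are exchanged, so $\ii_X\ii_H+\ii_H\ii_X$ is a wheelderivation of degree $-2$.
It vanishes on all $b$ and $\du b$ for degree reasons, and so it is zero.

Now suppose that $\ii_X\varpi=0$.
Given $b\in B$, take a Hamiltonian wheelderivation $H$ for $b$, and give it labels $p,q$ that do not occur in $X$.
Then
\[
X(b^p_q)=\ii_X\big((\du b)^p_q\big)=\ii_X\ii_H\varpi=-\ii_H\ii_X\varpi=0 .
\]
Thus $X=0$ by Fact~\ref{fact:unique}, and $\can_\varpi$ is injective.
\end{proof}

\subsection{The wheelsymplectic form of a bisymplectic algebra}

Fix labels $p,q$, and write $\wC[p,q]$ for $\wC[\{p\},\{q\}]$.
The map $B\otimes B\to\wC[p,q](1)$ given by $u\otimes v\mapsto u^i_q\,v^p_j$ is injective.
It is a morphism of bimodules for the outer structure on $B\otimes B$, since $a^i_k\,u^k_q\,v^p_l\,b^l_j=(au)^i_q\,(vb)^p_j$.
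By Lemma~\ref{lemma:extend}\ref{ext2}, each $\Theta\in\DDer B$ therefore defines a wheelderivation $X_\Theta$ of $\wC$ with labels $p,q$ by
\begin{equation}
\label{eq:XTheta}
X_\Theta(b^i_j)=\Theta'(b)^i_q\;\Theta''(b)^p_j ,
\end{equation}
and the map $\Theta\mapsto X_\Theta$ is injective.

\begin{lemma}
\label{lemma:double}
For $\Theta\in\DDer B$ and $\omega\in\DR^2B$ we have $\ii_{X_\Theta}(\tr\omega)=(\iota_\Theta\omega)^p_q$.
\end{lemma}

\begin{proof}
We may assume that $\omega=a\,\du b\,\du c$, so that $\tr\omega=a^k_l(\du b)^l_m(\du c)^m_k$.
For any wheelderivation $X$ of $\wC$, the Leibniz rule gives
\begin{equation}
\label{eq:interior}
\ii_X(\tr\omega)=a^k_l\,X(b^l_m)\,(\du c)^m_k-a^k_l\,(\du b)^l_m\,X(c^m_k).
\end{equation}
Substitute \eqref{eq:XTheta} and reorder the factors.
No sign appears, as each term has only one odd factor.
We get
\[
\Theta''(b)^p_m\,(\du c)^m_k\,a^k_l\,\Theta'(b)^l_q-\Theta''(c)^p_k\,a^k_l\,(\du b)^l_m\,\Theta'(c)^m_q ,
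\]
which is $(\iota_\Theta\omega)^p_q$ by \eqref{eq:rules} and \eqref{eq:reduced}.
\end{proof}

We can now prove the main result.
Its first part contains \cite{FH}, Thm.~6.17.

\begin{theorem}
\label{theorem:main}
Let $B$ be a unitary algebra and $\omega\in\DR^2B$.
\begin{enumerate}[label=(\roman*)]
\item\label{main1} If $\omega$ is bisymplectic, then $(\Fock(B),\tr\omega)$ is a symplectic wheelgebra.
\item\label{main2} Conversely, if $\tr\omega$ is wheelsymplectic, then $\omega$ is bisymplectic.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{main1} Conditions \ref{S1}--\ref{S4} hold by Proposition~\ref{prop:calculus}, and $D(\tr\omega)=\tr(\du\omega)=0$.
Given $b\in B$, choose $\Theta\in\DDer B$ with $\iota_\Theta\omega=\du b$.
By Lemma~\ref{lemma:double}, $X_\Theta$ is a Hamiltonian wheelderivation for $b$.
Hence $\tr\omega$ is nondegenerate by Proposition~\ref{prop:criterion}.

\ref{main2} The map $\tr\colon\DR^\bullet B\to\Sym(\DR^\bullet B)$ is injective, so $\du\omega=0$.
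The map $\Theta\mapsto\iota_\Theta\omega$ is injective by Lemma~\ref{lemma:double}, since $\Theta\mapsto X_\Theta$ and $\can_{\tr\omega}$ are injective.
To see that it is surjective, let $\alpha\in\Omega^1_\nc B$ and choose $X$ with $\ii_X(\tr\omega)=\alpha^p_q$.
The $B$-bimodule $\wC[p,q](1)$ is the direct sum of two subbimodules.
The first is the copy of $B\otimes B$ spanned by the monomials $u^i_q\,v^p_j$.
The second, which we call $K$, is spanned by the monomials $u^i_j\,v^p_q$ and by all monomials with a trace factor.
The first component of $X|_B$ is thus a double derivation $\Theta$, and $X-X_\Theta$ maps $B$ into $K$.

Apply \eqref{eq:interior} to $X-X_\Theta$.
Trace factors persist, and a monomial $u^i_j\,v^p_q$ produces $\tr(au\,\du c)\,v^p_q$ or $\tr(a\,(\du b)\,u)\,v^p_q$.
Hence
\[
(\alpha-\iota_\Theta\omega)^p_q=\ii_{X-X_\Theta}(\tr\omega)
\]
is a combination of monomials with at least one trace factor.
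The left-hand side has no trace factor, so $\alpha=\iota_\Theta\omega$.
\end{proof}

\begin{remark}
\label{remark:smooth}
In \cite{FH} an algebra is called smooth if $\Omega^1_\nc B$ is a finitely generated projective bimodule.
Every bisymplectic algebra has this property.
Indeed, write $\omega=\sum_{s=1}^m a_s\,\du b_s\,\du c_s$.
By \eqref{eq:reduced}, the isomorphism $\Theta\mapsto\iota_\Theta\omega$ is the composition of $\Theta\mapsto(\Theta(b_s),\Theta(c_s))_s$ with a map $(B\otimes B)^{2m}\to\Omega^1_\nc B$ whose components have the form $u\otimes v\mapsto v\gamma u$, with $\gamma\in\Omega^1_\nc B$.
Both maps are bimodule morphisms for the inner structure, so $\Omega^1_\nc B$ is a direct summand of a free bimodule of rank $2m$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation schemes}
\label{section:rep}

Let $V=\kk^n$.
The coordinate ring $B_V$ of the representation scheme is the commutative algebra generated by symbols $b_{\lambda\mu}$, for $b\in B$ and $\lambda,\mu\in[n]$, subject to the relations saying that $b\mapsto(b_{\lambda\mu})$ is a morphism of unitary algebras.
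This is the algebra with which $\Fock(B)_{V,\mathrm{wh}}$ is identified in \cite{FH}, Cor.~7.7.
Let $(\Omega^\bullet_{B_V},\du)$ be its de Rham algebra.

Define $\wE_V(I,J)$ as the space of arrays of elements of $\Omega^\bullet_{B_V}$ indexed by $[n]^I\times[n]^J$.
Multiplication of entries and summation over a repeated index make $\wE_V$ a graded commutative wheelgebra.
Lemma~\ref{lemma:forms} provides a morphism
\begin{equation}
\label{eq:rho}
\rho\colon\Omega\longrightarrow\wE_V,\qquad\rho(b)=(b_{\lambda\mu}),\quad\rho(\du b)=(\du b_{\lambda\mu}),
\end{equation}
through which we regard $\wE_V$ as an $\Omega$-wheelmodule.
Operators on $\Omega^\bullet_{B_V}$ act on $\wE_V$ entrywise.
For smooth $B$, the following is \cite{FH}, Thm.~7.10.

\begin{theorem}
\label{theorem:KR}
Let $B$ be a unitary algebra and $\varpi$ a wheelsymplectic form on $\Fock(B)$.
Then $\sigma=\rho(\varpi)\in\Omega^2_{B_V}$ is symplectic: it is closed, and $\xi\mapsto\ii_\xi\sigma$ is an isomorphism $\Der(B_V)\to\Omega^1_{B_V}$.
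\end{theorem}

\begin{proof}
The derivations $\du\rho$ and $\rho D$ agree on all $b$ and $\du b$.
They are thus equal, and $\du\sigma=0$.

Fix $b\in B$ and $\lambda,\mu\in[n]$, and let $H$ be a Hamiltonian wheelderivation for $b$, with labels $p,q$.
Let $\rho_{\lambda\mu}\colon\Omega[p,q]\to\wE_V$ be $\rho$ followed by setting the indices $p,q$ equal to $\lambda,\mu$.
The map $c\mapsto\rho_{\lambda\mu}(H(c))$ is a derivation from $B$ to the matrix algebra $M_n(B_V)$.
By the presentation of $B_V$, there is a $\xi\in\Der(B_V)$ with $\xi(\rho(c))=\rho_{\lambda\mu}(H(c))$ for all $c\in B$.
The derivations $\ii_\xi\rho$ and $\rho_{\lambda\mu}\ii_H$ then agree on all $c$ and $\du c$, so they are equal.
Evaluating them at $\varpi$ gives $\ii_\xi\sigma=\du b_{\lambda\mu}$.

The forms $\du b_{\lambda\mu}$ generate $\Omega^1_{B_V}$, which proves surjectivity.
If $\eta\in\Der(B_V)$ and $\ii_\eta\sigma=0$, then $\eta(b_{\lambda\mu})=\ii_\eta\ii_\xi\sigma=-\ii_\xi\ii_\eta\sigma=0$.
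As $b$, $\lambda$ and $\mu$ were arbitrary, $\eta=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Glossary of notation}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Symbol} & \textbf{Meaning} & \textbf{Defined in}\\
\midrule
$x^i_j$, $*$, $\tr$ & Relabelling, product and trace on $\wC(1)$ & \S\ref{subsec:wheel}\\
$\wN[P,Q]$ & Shifted wheelmodule & \S\ref{subsec:der}\\
$\IDer(\wC,\wN)$ & Wheelmodule of wheelderivations & \S\ref{subsec:der}\\
$\ii_X$, $\can_\varpi$ & Interior product and the map $X\mapsto\ii_X\varpi$ & Def.~\ref{def:symplectic}\\
$\Fock(A)$ & Fock wheelgebra & \S\ref{subsec:fock}\\
$\iota_\Theta$ & Reduced contraction with a double derivation & \eqref{eq:reduced}\\
$(\Omega,D)$ & Differential forms on $\Fock(B)$ & \S\ref{subsec:forms}\\
$X_\Theta$ & Wheelderivation defined by $\Theta$ & \eqref{eq:XTheta}\\
$\rho$ & Evaluation on the representation scheme & \eqref{eq:rho}\\
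\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{CBEG}
W. Crawley-Boevey, P. Etingof and V. Ginzburg,
\emph{Noncommutative geometry and quiver algebras},
Adv. Math. \textbf{209} (2007), 274--336.

\bibitem{CQ}
J. Cuntz and D. Quillen,
\emph{Algebra extensions and nonsingularity},
J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{FH}
D. Fern\'andez and E. Herscovich,
\emph{Symplectic wheelgebras and noncommutative geometry},
arXiv:2501.17764 (2025).

\bibitem{GS}
V. Ginzburg and T. Schedler,
\emph{Differential operators and BV structures in noncommutative geometry},
Selecta Math. (N.S.) \textbf{16} (2010), 673--730.

\bibitem{Jo}
A. Joyal,
\emph{Une th\'eorie combinatoire des s\'eries formelles},
Adv. Math. \textbf{42} (1981), 1--82.

\bibitem{Ki}
A. Kissinger,
\emph{Abstract tensor systems as monoidal categories},
arXiv:1308.3586 (2013).

\bibitem{KR}
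M. Kontsevich and A. Rosenberg,
\emph{Noncommutative smooth spaces},
The Gelfand Mathematical Seminars, 1996--1999, Birkh\"auser, Boston, 2000, 85--108.

\bibitem{Pe}
R. Penrose,
\emph{Applications of negative dimensional tensors},
Combinatorial Mathematics and its Applications, Academic Press, London, 1971, 221--244.

\bibitem{Sa}
N. Safonkin,
\emph{Coupled double Poisson brackets},
arXiv:2605.17696 (2026).

\bibitem{VdB}
M. Van den Bergh,
\emph{Double Poisson algebras},
Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\end{thebibliography}

\end{document}
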